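\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cl}{\mathrm{cl}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{context}[theorem]{Context}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
We show that the outer automorphism groups of oligomorphic groups are, up to topological isomorphism, exactly the second countable totally disconnected locally compact groups. Nies and Paolini had proved that no other groups occur, leaving open whether these groups are always compact. Our oligomorphic groups are primitive and topologically simple, and all their abstract automorphisms are continuous. The proof uses Hrushovski constructions and gives an inner-by-graph decomposition like that of Paolini and Rabideau for right-angled Coxeter groups. To every countable graph $\Gamma$ we attach a Polish group $G$ with $\Aut(G)=\Inn(G)\rtimes\Aut(\Gamma)$, and for connected $\Gamma$ we show that $G$ is oligomorphic exactly when $\Gamma$ is locally finite.
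\end{abstract}

\title[Outer automorphism groups of oligomorphic groups]{Realizing totally disconnected locally compact groups as outer automorphism groups of oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A closed subgroup $G$ of $\Sym(\omega)$ is \emph{oligomorphic} if it has finitely many orbits on $\omega^n$ for each $n$. By the Ryll-Nardzewski theorem, these are the automorphism groups of the countably infinite $\omega$-categorical structures. We write $\Aut(G)$ for the group of topological automorphisms of $G$, with the topology of pointwise convergence on the countable set of cosets of open subgroups. We give $\Out(G)=\Aut(G)/\Inn(G)$ the quotient topology. This group records the ways in which the underlying structure is bi-interpretable with itself (cf.\ \cite{AZ}). Which topological groups have this form?

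Nies and Paolini \cite{NP} found a necessary condition: $\Out(G)$ is always totally disconnected and locally compact. They also proved that it is profinite for two large classes of oligomorphic groups, one being the groups without algebraicity. This left open whether $\Out(G)$ is always compact. We show that their necessary condition is sufficient.

\begin{theorem}\label{thm:main}
A topological group is topologically isomorphic to $\Out(G)$ for some oligomorphic group $G$ if and only if it is totally disconnected, locally compact and second countable.
\end{theorem}

We deduce this from Theorem~\ref{thm:stronger}, which gives more. The group $G$ can be taken primitive and topologically simple, the extension $\Aut(G)\to\Out(G)$ splits, and $G$ has no discontinuous automorphisms. In particular:

\begin{corollary}\label{cor:countable}
Every countable group is the outer automorphism group of an oligomorphic group, in both the topological and the abstract sense. Moreover, there is an oligomorphic group $G$ such that $\Aut(G)$ is not topologically isomorphic to an oligomorphic group.
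\end{corollary}

Cameron and Tarzi \cite{CT} obtained finite symmetric groups as outer automorphism groups by permuting the edge colours of a random coloured graph. Paolini and Shelah \cite{PS} then realized every finite group, using structures without algebraicity. To our knowledge, no non-compact example was known.

Two difficulties stand in the way. First, the automorphisms of $G$ that come from its normalizer in $\Sym(\omega)$ only contribute a compact subgroup of $\Out(G)$. To go further, $G$ must have infinitely many inequivalent faithful oligomorphic actions that look alike. Each of them must be definable from every other, and yet each must have only finitely many types of $n$-tuples. Second, one has to exclude all unintended automorphisms, including discontinuous ones.

The form of Theorem~\ref{thm:decomp} below follows Paolini and Rabideau \cite{PR}, who realize every non-Archimedean Polish group as $\Out(C)$ for a countable group $C$. They write the target as $\Aut(\Gamma)$ for a suitable graph $\Gamma$ and take for $C$ the right-angled Coxeter group of $\Gamma$. This group has one conjugacy class of generators for each vertex, and the edges can be read off from how these classes interact. The outcome is a topological decomposition $\Aut(C)=\Inn(C)\rtimes\Aut(\Gamma)$.

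A countable group cannot be oligomorphic, so we need another way to turn a graph into a group. We take Hrushovski's $\omega$-categorical construction \cite{Hru,Evans} and colour its points by the vertices of $\Gamma$. Let $G(\Gamma)$ be the group of colour-preserving automorphisms of the resulting graph. Its point stabilizers are analogous to the Coxeter generators, with one conjugacy class for each vertex of $\Gamma$.

\begin{theorem}\label{thm:decomp}
Let $\Gamma$ be a non-empty countable graph and $G=G(\Gamma)$. There is a topological decomposition $\Aut(G)=\Inn(G)\rtimes\Aut(\Gamma)$.
\end{theorem}

When $\Gamma$ is connected, $G(\Gamma)$ acts faithfully on each colour class. In Theorem~\ref{thm:oligo} we show that these actions are oligomorphic exactly when $\Gamma$ is locally finite. They are the look-alike actions asked for above. Discontinuous automorphisms are ruled out by the following result.

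\begin{theorem}\label{thm:continuity}
Let $\Gamma$ be a non-empty countable graph. Every abstract isomorphism from $G(\Gamma)$ onto a Polish group is a homeomorphism.
\end{theorem}

Several of our tools have well-known models. The predimension calculus is Hrushovski's. Our description of open subgroups is a form of weak elimination of imaginaries, as known for free amalgamation theories \cite{Conant}, and points are recovered from open subgroups as in \cite{PS}. Using generic pairs of automorphisms with a single fixed point to recover a topology is an idea of Rubin \cite{Rubin} and of Barbina and Macpherson \cite{BM}. We prove all of these statements in the form that we need.

Section~\ref{sec:prelim} constructs $G(\Gamma)$. Section~\ref{sec:decomp} proves Theorem~\ref{thm:decomp}, and Section~\ref{sec:oligo} decides when $G(\Gamma)$ is oligomorphic. Theorem~\ref{thm:continuity} is proved in Section~\ref{sec:continuity}. In Section~\ref{sec:main} we choose $\Gamma$ and obtain Theorem~\ref{thm:main}.

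\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Graphs are simple, and sets of vertices carry the induced graph structure. Permutation groups carry the topology of pointwise convergence. For a permutation group $G$ and a finite set $A$, we write $G_A$ for the pointwise stabilizer and $G_{\{A\}}$ for the setwise stabilizer. As in \cite{PR}, a decomposition $K\rtimes H$ of a topological group is \emph{topological} if multiplication from $K\times H$ is a homeomorphism. Until Section~\ref{sec:main}, $\Gamma$ is a fixed non-empty countable graph.
\end{notation}

\begin{fact}[\cite{NP}]\label{fact:NP}
Let $G$ be an oligomorphic group. Then $\Aut(G)$ is Polish, $\Inn(G)$ is closed in it, and $\Out(G)$ is totally disconnected and locally compact. If $N_G$ is the normalizer of $G$ in $\Sym(\omega)$, then $N_G/G$ is profinite.
\end{fact}

For a finite set $X$ of vertices of a graph, let $e(X)$ be the number of edges within $X$, and put
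\[
\delta(X)=2|X|-e(X).
\]
We have $\delta(X\cup Y)+\delta(X\cap Y)\leq\delta(X)+\delta(Y)$, with equality if no edge joins $X\setminus Y$ to $Y\setminus X$.

\begin{definition}
A \emph{$\Gamma$-graph} is a countable graph $N$ with a \emph{colouring} $c:N\to\Gamma$ that maps edges to edges, such that
\begin{equation}\label{eq:sparse}
|X|\leq 2^{\delta(X)-2}\qquad\text{for all finite non-empty }X\subseteq N.
\end{equation}
Isomorphisms of $\Gamma$-graphs preserve colours, and an embedding is an isomorphism onto an induced subgraph. A subset $A$ is \emph{closed} in $N$, written $A\leq N$, if $A$ is finite and $\delta(A)<\delta(Y)$ for every finite $Y$ with $A\subsetneq Y\subseteq N$.
\end{definition}

\begin{lemma}\label{lem:closure}
Let $N$ be a $\Gamma$-graph.
\begin{enumerate}[(1)]
\item If $A\leq N$ and $X\subseteq N$, then $A\cap X\leq X$.
\item If $A\leq B\leq N$, then $A\leq N$. The intersection of two closed sets is closed.
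\item The empty set, single vertices and edges are closed.
\item Every finite $X\subseteq N$ lies in a least closed set $\cl(X)$. We have $\delta(\cl(X))\leq\delta(X)$ and $|\cl(X)|\leq 4^{|X|}$, and every connected component of $\cl(X)$ meets $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Y$ is finite and $A\cap X\subsetneq Y\subseteq X$, then $A\cap Y=A\cap X$ and
\[
\delta(Y)-\delta(A\cap Y)\geq\delta(A\cup Y)-\delta(A)>0.
\]

(2) Let $Y$ be finite with $A\subsetneq Y\subseteq N$. By (1), $\delta(Y)\geq\delta(Y\cap B)\geq\delta(A)$. The first inequality is strict if $Y\not\subseteq B$, and the second is strict otherwise. For closed $A$ and $B$ we now have $A\cap B\leq B\leq N$.

(3) By \eqref{eq:sparse}, sets with at least one, two or three elements have $\delta$ at least $2$, $3$ or $4$, respectively. The sets in question have $\delta$ equal to $0$, $2$ and $3$.

(4) The finite supersets of $X$ with the least value of $\delta$ have size at most $4^{|X|}$, by \eqref{eq:sparse}. A maximal one, say $B$, is closed. By (2), $\cl(X)$ exists and lies in $B$, so $\delta(\cl(X))\leq\delta(B)\leq\delta(X)$. Suppose that a component $K$ of $\cl(X)$ misses $X$. Adding a non-empty $K'\subseteq K$ to $\cl(X)\setminus K$ raises $\delta$ by $\delta(K')>0$. So $\cl(X)\setminus K$ is closed, contradicting minimality.
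\end{proof}

Let $B_1,B_2$ be finite $\Gamma$-graphs whose intersection $A$ is closed in both. Their \emph{free amalgam} over $A$ is $B_1\cup B_2$, with only the edges of $B_1$ and of $B_2$.

\begin{lemma}\label{lem:amalgam}
The free amalgam $E$ is a $\Gamma$-graph. If $A\subseteq A_1\leq B_1$, then $A_1\cup B_2\leq E$. In particular $B_2\leq E$, and symmetrically $B_1\leq E$.
\end{lemma}

\begin{proof}
Let $Y\subseteq E$ be contained in neither $B_i$, and put $Y_i=Y\cap B_i$. By Lemma~\ref{lem:closure}(1), $\delta(Y_i)>\delta(Y\cap A)$ for both $i$. Hence
\[
\delta(Y)=\delta(Y_1)+\delta(Y_2)-\delta(Y\cap A)\geq\delta(Y_i)+1
\]
for both $i$, and so $|Y|\leq|Y_1|+|Y_2|\leq2\cdot2^{\delta(Y)-3}$. This gives \eqref{eq:sparse}. If $A_1\cup B_2\subsetneq Y\subseteq E$, then $\delta(Y)-\delta(A_1\cup B_2)=\delta(Y\cap B_1)-\delta(A_1)>0$.
\end{proof}

\begin{definition}
Closed subsets $A,A'$ of $N$ are \emph{independent over $C$} if $A\cap A'=C$, no edge joins $A\setminus C$ to $A'\setminus C$, and $A\cup A'$ is closed.
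\end{definition}

\begin{lemma}\label{lem:far}
Let $A,A'\leq N$ and $C\subseteq A\cap A'$. Suppose that every path in $N\setminus C$ from $A$ to $A'$, including paths with one vertex, has more than $4^{|A|+|A'|}$ vertices. Then $A$ and $A'$ are independent over $C$.
\end{lemma}

\begin{proof}
Put $Y=\cl(A\cup A')$. By Lemma~\ref{lem:closure}(4), no component of $Y\setminus C$ meets both $A$ and $A'$. So $Y=X\cup X'$, where $A\subseteq X$, $A'\subseteq X'$, $X\cap X'=C$, and no edge joins $X\setminus C$ to $X'\setminus C$. Then
\begin{align*}
\delta(A\cup A')\geq\delta(Y)&=\delta(X)+\delta(X')-\delta(C)\\
&\geq\delta(A)+\delta(A')-\delta(C)=\delta(A\cup A').
\end{align*}
Equality holds throughout. Since $A$ and $A'$ are closed, $X=A$ and $X'=A'$.
\end{proof}

We now build the generic $\Gamma$-graph, together with an action of $\Aut(\Gamma)$ on it.

\begin{proposition}\label{prop:generic}
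There is a $\Gamma$-graph $M$ with the following properties.
\begin{enumerate}[(1)]
\item If $A\leq M$ and $A\leq B$, where $B$ is a finite $\Gamma$-graph, then $B$ embeds onto a closed subset of $M$ by a map that is the identity on $A$.
\item $\Aut(\Gamma)$ acts on the graph $M$ with open stabilizers, and $c(hx)=h(c(x))$ for all $h\in\Aut(\Gamma)$ and $x\in M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We define $\Gamma$-graphs $\emptyset=M_0\subseteq M_1\subseteq\cdots$ with compatible actions as in (2). Given $M_i$, there are countably many pairs $(A,B)$ with $A\leq M_i$ and $A\leq B$ finite, up to isomorphism over $A$. For each pair, let $V\leq\Aut(\Gamma)$ be the open subgroup that fixes $A$ and $c(B)$ pointwise. For each of the countably many cosets $hV$, attach a copy of $B$ to $M_i$ along $h:A\to hA$. Its new vertices are the pairs $(hV,b)$ with $b\in B\setminus A$, and $(hV,b)$ has colour $h(c(b))$. Add no edges other than those of the copies. The result is $M_{i+1}$. The action extends by left multiplication on cosets, and (2) persists.

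Let $Y\subseteq M_{i+1}$ be finite. Choose attached copies $B_1,\dots,B_r$ covering $Y\setminus M_i$, and a closed $C_0\leq M_i$ containing $Y\cap M_i$ and every $B_j\cap M_i$. Put $C_j=C_{j-1}\cup B_j$. By induction and Lemma~\ref{lem:amalgam}, $C_j$ is a free amalgam of $C_{j-1}$ and $B_j$ over a closed set. So $C_r\supseteq Y$ is a $\Gamma$-graph in which $C_0$ and every $B_j$ are closed. Since $Y$ was arbitrary, $M_{i+1}$ is a $\Gamma$-graph, and both the closed subsets of $M_i$ and the attached copies are closed in $M_{i+1}$. Therefore $M=\bigcup_iM_i$ satisfies (1) and (2).
\end{proof}

\begin{definition}
Fix $M$ as in Proposition~\ref{prop:generic}. We let $G=G(\Gamma)$ be the group of colour-preserving automorphisms of $M$. It is a closed subgroup of $\Sym(M)$.
\end{definition}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[(1)]
\item Every isomorphism between closed subsets of $M$ extends to an element of $G$.
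\item Let $C\leq A\leq M$ and $C\leq D\leq M$. There is $k\in G_C$ such that $kA$ is independent over $C$ from every closed set between $C$ and $D$.
\item For finite $X\subseteq M$, the set $\cl(X)$ is the union of the finite orbits of $G_X$.
\item The orbits of $G$ are the colour classes, and each is infinite. Every $b\in M$ has a neighbour of each colour adjacent to $c(b)$.
\item Vertices $a,b$ are adjacent if and only if there is $a'$ such that $a,a',b$ are distinct and $\cl(\{a,a'\})=\{a,a',b\}$. In that case $a'$ can be chosen with the colour of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is a back-and-forth argument with Lemma~\ref{lem:closure}(4) and Proposition~\ref{prop:generic}(1). For (2), form the free amalgam of $D$ and a copy of $A$ over $C$, embed it over $D$ onto a closed subset of $M$, and apply (1) and Lemma~\ref{lem:amalgam}.

For (3), note that $G_X$ preserves the finite set $\cl(X)$. If $b\notin\cl(X)$, then by (2) the group $G_{\cl(X)}$ moves $b$ outside any given finite set. Item (4) follows from (1), (3) and Proposition~\ref{prop:generic}(1), because single vertices are closed.

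For (5), let $\{a,b\}$ be an edge. It is closed in $M$, and also in the path $a,b,a'$ in which $a'$ is a new vertex coloured like $a$. So this path embeds over $\{a,b\}$ onto a closed subset of $M$. Since $\delta(\{a,a',b\})=4=\delta(\{a,a'\})$, the path is the closure of $\{a,a'\}$. Conversely, if $\cl(\{a,a'\})=\{a,a',b\}$ has three elements, then adding $b$ to $\{a,a'\}$ does not raise $\delta$. Hence $b$ is adjacent to both $a$ and $a'$.
\end{proof}

\section{The decomposition of $\Aut(G)$ is topological}\label{sec:decomp}

In this section we prove Theorem~\ref{thm:decomp}. The main step is to recognize the point stabilizers among the open subgroups of $G$.

\begin{lemma}\label{lem:generate}
If $A,B\leq M$, then $G_A$ and $G_B$ generate $G_{A\cap B}$.
\end{lemma}

\begin{proof}
Put $C=A\cap B$, $D=\cl(A\cup B)$ and $L=\langle G_A,G_B\rangle\leq G_C$. We first find $g\in L$ such that $A$ and $gA$ are independent over $C$.

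Let $P_j=A$ for even $j$ and $P_j=B$ for odd $j$. We choose $g_j\in L$, starting with $g_1=1$, so that $E_j=D_1\cup\dots\cup D_j$ is closed, where $D_i=g_iD$. Given $g_1,\dots,g_j$, amalgamate $E_j$ freely with a copy of $D$, glued along $g_j:P_j\to g_jP_j$. Embed the amalgam over $E_j$ onto a closed subset $E_{j+1}$ of $M$. By Lemma~\ref{lem:basic}(1), the new copy is $g_{j+1}D$ for some $g_{j+1}\in G$ that agrees with $g_j$ on $P_j$. Thus $g_{j+1}\in g_jG_{P_j}\subseteq L$.

By construction $D_{j+1}\cap E_j=g_jP_j=g_{j+1}P_j$. Consequently, for $j\geq2$,
\[
D_{j+1}\cap E_{j-1}=g_jP_j\cap g_jP_{j-1}=C.
\]
So each vertex of $E_n\setminus C$ lies in at most two of the $D_j$, and these are consecutive. Each edge of $E_n$ lies in some $D_j$. Hence a path in $E_n\setminus C$ from $D_1$ to $D_n$ has at least $n-1$ vertices. For large $n$, Lemma~\ref{lem:far} shows that $A$ and $g_nA$ are independent over $C$ in $E_n$, and therefore in $M$. Put $g=g_n$.

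Next, let $k\in G_C$ be any element such that $A$ and $kA$ are independent over $C$. The map that is the identity on $A$ and $kg^{-1}$ on $gA$ is an isomorphism between the closed sets $A\cup gA$ and $A\cup kA$. It extends to some $x\in G_A$, and then $k^{-1}xg\in G_A$. Thus $k\in L$.

Finally, let $h\in G_C$. By Lemma~\ref{lem:basic}(2), there is $k\in G_C$ such that $kA$ is independent over $C$ from both $A$ and $hA$. By the previous paragraph, $k$ and $h^{-1}k$ belong to $L$. Hence $h\in L$.
\end{proof}

\begin{definition}
An open subgroup of $G$ is \emph{connected} if it has no proper open subgroup of finite index.
\end{definition}

\begin{proposition}\label{prop:open}
The following hold.
\begin{enumerate}[(1)]
\item For every open subgroup $L$ of $G$ there is $A\leq M$ with $G_A\leq L\leq G_{\{A\}}$. In particular, $G$ has countably many open subgroups.
\item The map $a\mapsto G_a$ is a bijection from $M$ onto the set of maximal proper connected open subgroups of $G$.
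\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $A\leq M$ of least size with $G_A\leq L$. If $g\in L$, then $G_{gA}\leq L$, so $G_{A\cap gA}\leq L$ by Lemma~\ref{lem:generate}. Minimality gives $gA=A$.

(2) In (1), the index of $G_A$ in $L$ is finite. So every connected open subgroup has the form $G_A$ with $A\leq M$. Conversely, let $A\leq M$ and let $L$ be open of finite index in $G_A$. Choose $B\leq M$ with $G_B\leq L\leq G_{\{B\}}$. The elements of $B$ have finite $G_A$-orbits, so $B\subseteq A$ by Lemma~\ref{lem:basic}(3). Hence $L=G_A$, and $G_A$ is connected.

By Lemma~\ref{lem:basic}(3) again, for closed $A,B$ we have $G_A\leq G_B$ if and only if $B\subseteq A$. The minimal non-empty closed sets are the single vertices, which proves (2).
\end{proof}

\begin{notation}
Let $\widetilde G\leq\Sym(M)$ be the group of graph automorphisms $\theta$ of $M$ for which there is $\bar\theta\in\Aut(\Gamma)$ with $c\circ\theta=\bar\theta\circ c$. The map $\theta\mapsto\bar\theta$ is a continuous homomorphism with kernel $G$.
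\end{notation}

\begin{proposition}\label{prop:reconstruct}
The conjugation action of $\widetilde G$ on $G$ defines a topological isomorphism $\widetilde G\to\Aut(G)$.
\end{proposition}

\begin{proof}
Let $\alpha\in\Aut(G)$. By Proposition~\ref{prop:open}(2), there is a unique permutation $\theta$ of $M$ with $\alpha(G_a)=G_{\theta a}$ for all $a$. For $g\in G$ we have
\[
G_{\theta ga}=\alpha(gG_ag^{-1})=G_{\alpha(g)\theta a},
\]
so $\alpha(g)=\theta g\theta^{-1}$. Thus $\theta$ normalizes $G$. By Lemma~\ref{lem:basic}(3) it commutes with $\cl$, and so by Lemma~\ref{lem:basic}(5) it is a graph automorphism. It also permutes the orbits of $G$. By Lemma~\ref{lem:basic}(4), these are the colour classes, and two colours are adjacent exactly when an edge of $M$ joins their classes. Hence $\theta\in\widetilde G$.

Conversely, conjugation by any $\theta\in\widetilde G$ sends $G_a$ to $G_{\theta a}$. So the map in the statement is bijective. Its inverse is continuous, since $\theta$ fixes $a$ whenever $\alpha$ fixes the subgroup $G_a$.

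It remains to prove continuity of the map itself. Let $gL$ be a coset of an open subgroup, and choose $A$ with $G_A\leq L\leq G_{\{A\}}$. Suppose that $\theta$ fixes $A\cup gA$ pointwise. For $x\in gL$ we have $xA=gA$, so $\theta x\theta^{-1}$ agrees with $x$ on $A$. Hence $\theta x\theta^{-1}\in xG_A\subseteq gL$. The same holds for $\theta^{-1}$, so conjugation by $\theta$ preserves $gL$. Thus the stabilizer of every such coset is open in $\widetilde G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
The action in Proposition~\ref{prop:generic}(2) is a continuous homomorphism $\iota:\Aut(\Gamma)\to\widetilde G$ that is a section of $\theta\mapsto\bar\theta$. So $\widetilde G=G\rtimes\iota(\Aut(\Gamma))$. The map $(g,h)\mapsto g\iota(h)$ has the continuous inverse $\theta\mapsto(\theta\iota(\bar\theta)^{-1},\bar\theta)$, so this decomposition is topological. The isomorphism of Proposition~\ref{prop:reconstruct} carries $G$ onto $\Inn(G)$, and the theorem follows.
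\end{proof}

\section{When is $G$ oligomorphic?}\label{sec:oligo}

\begin{context}
In this section $\Gamma$ is connected, $\lambda$ is a vertex of $\Gamma$, and $S=c^{-1}(\lambda)$.
\end{context}

\begin{proposition}\label{prop:faithful}
Restriction to $S$ is a topological isomorphism from $G$ onto a closed primitive subgroup of $\Sym(S)$. Moreover, $G$ is topologically simple.
\end{proposition}

\begin{proof}
We claim that for every $b\in M$ there is a finite $X\subseteq S$ with $G_X\leq G_b$. This is clear if $b\in S$. Otherwise $b$ has a neighbour $a$ whose colour is closer to $\lambda$ than $c(b)$ is. By Lemma~\ref{lem:basic}(5), there is $a'$ of the same colour as $a$ with $\cl(\{a,a'\})=\{a,a',b\}$. Then $G_a\cap G_{a'}\leq G_b$, and the claim follows by induction on the distance from $c(b)$ to $\lambda$.

So restriction is injective and a homeomorphism onto its image. The image is a Polish subgroup of $\Sym(S)$, hence closed. Let $a\in S$ and $G_a\leq L\leq G$, and choose $B\leq M$ with $G_B\leq L\leq G_{\{B\}}$. Then $B\subseteq\{a\}$ by Lemma~\ref{lem:basic}(3), so $L$ is $G_a$ or $G$. Thus the action is primitive.

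Now let $K$ be a non-trivial normal subgroup of $G$, and let $A\leq M$. Choose $B\leq M$ with $G_B\leq KG_A\leq G_{\{B\}}$. Being normal, $K$ preserves every translate of $B$. Suppose that $b\in B$. By Lemma~\ref{lem:basic}(2), the set $\{b\}$ is the intersection of two translates of $B$. So $K$ fixes $b$, and hence the whole colour class of $b$. This contradicts the claim, applied to that class. Therefore $B=\emptyset$ and $KG_A=G$. As $A$ was arbitrary, $K$ is dense.
\end{proof}

Recall that $G$ is \emph{Roelcke precompact} if each of its open subgroups has finitely many double cosets.

\begin{theorem}\label{thm:oligo}
The following conditions are equivalent.
\begin{enumerate}[(1)]
\item $\Gamma$ is locally finite.
\item The action of $G$ on $S$ is oligomorphic.
\item $G$ is Roelcke precompact.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $\bar a\in S^n$. By Lemma~\ref{lem:closure}(4), $\cl(\bar a)$ has at most $4^n$ vertices, and each is joined to an entry of $\bar a$ by a path inside $\cl(\bar a)$. So all the colours of $\cl(\bar a)$ lie in the ball of radius $4^n$ around $\lambda$, which is finite. Hence there are finitely many isomorphism types of pairs $(\cl(\bar a),\bar a)$. By Lemma~\ref{lem:basic}(1), the type determines the orbit of $\bar a$. This proves (2).

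Assume (2). By Proposition~\ref{prop:faithful}, every open subgroup contains the stabilizer of some $\bar a\in S^n$. The double cosets of this stabilizer correspond to distinct orbits on $S^{2n}$. This proves (3).

Finally, suppose that a vertex $\mu$ of $\Gamma$ has infinitely many neighbours, and fix $a$ of colour $\mu$. For each neighbour $\nu$ of $\mu$, Lemma~\ref{lem:basic} gives $a'$ of colour $\mu$ such that the third vertex of $\cl(\{a,a'\})$ has colour $\nu$. These vertices $a'$ lie in different $G_a$-orbits. So $G_a$ has infinitely many double cosets, and (3) fails.
\end{proof}

\section{Continuity of abstract automorphisms}\label{sec:continuity}

Here we prove Theorem~\ref{thm:continuity}, with $\Gamma$ arbitrary again. We show that each point stabilizer is generated by a centralizer and one further element. This makes it analytic in every Polish group topology on $G$.

\begin{context}
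Fix $a\in M$. An \emph{$a$-involution} of a $\Gamma$-graph containing $a$ is a colour-preserving automorphism $s$ with $s^2=1$ whose only fixed vertex is $a$. Let $\mathcal I$ be the set of $a$-involutions of $M$. It is closed in $G$, and $G_a$ acts on it by conjugation.
\end{context}

\begin{lemma}\label{lem:extend}
If $a\in E\leq M$, then every $a$-involution $s$ of $E$ extends to an element of $\mathcal I$. In particular $\mathcal I\neq\emptyset$.
\end{lemma}

\begin{proof}
Given $x\in M$, let $B=\cl(E\cup\{x\})$, and let $b\mapsto b'$ be an isomorphism onto a second copy $B'$. Amalgamate $B$ and $B'$ freely, identifying $e'$ with $s(e)$ for $e\in E$. Exchanging $b$ and $b'$ defines an $a$-involution of the amalgam that extends $s$. Embed the amalgam over $B$ onto a closed subset of $M$. Repeating this along an enumeration of $M$ gives the extension.
\end{proof}

The next proof uses the basic construction for Coxeter groups \cite[Chapter~5]{Davis}, in the case of the infinite dihedral group.

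\begin{lemma}\label{lem:closeup}
Let $s,t\in\mathcal I$ and let $X\subseteq M$ be finite. There is $E\leq M$ containing $X\cup\{a\}$ that has two $a$-involutions agreeing on $X$ with $s$ and $t$, respectively.
\end{lemma}

\begin{proof}
Put $X_s=\cl(X\cup sX\cup\{a\})$, $X_t=\cl(X\cup tX\cup\{a\})$ and $D=\cl(X_s\cup X_t)$. Then $sX_s=X_s$ and $tX_t=X_t$. Let $W=\langle u,v\mid u^2,v^2\rangle$. Let $T$ be the quotient of $W\times D$ by the identifications
\[
(wu,x)\sim(w,sx)\quad(x\in X_s),\qquad (wv,x)\sim(w,tx)\quad(x\in X_t),
\]
with the colours and edges of the copies of $D$.

The Cayley graph of $W$ is a line. List its vertices in order as $(w_j)_{j\in\mathbb Z}$, with $w_1=1$. Let $D_j$ be the image of $\{w_j\}\times D$, and identify $D$ with $D_1$. Then $T$ is obtained from the $D_j$ by successive free amalgamations along the sets $I_j=D_j\cap D_{j+1}$, which are alternately copies of $X_s$ and $X_t$. By Lemma~\ref{lem:amalgam}, $T$ is a $\Gamma$-graph in which all the $D_j$ and $I_j$ are closed. Each edge lies in some $D_j$, and the indices $j$ for which $D_j$ contains a given vertex form an interval.

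The group $W$ acts on $T$ by left multiplication, with $u$ extending $s|_{X_s}$ and $v$ extending $t|_{X_t}$. The element $u$ exchanges two halves of $T$ whose intersection is $X_s$. So $a$ is its only fixed vertex, and the same is true of $v$. As $W$ fixes $a$, it follows that
\begin{equation}\label{eq:reflection}
\text{every conjugate of $u$ or $v$ has $a$ as its only fixed vertex in $T$.}
\end{equation}

Let $C$ be the largest subset of $X_s\cap X_t$ that is invariant under both $s$ and $t$. It is $W$-invariant, so it lies in every $D_j$. We claim that a vertex $y\notin C$ lies in at most $2|D|$ of the $D_j$. For each $j$ with $y\in D_j$, write $y=w_jx_j$ with $x_j\in D$. Each $x_{j+1}$ is obtained from $x_j$ by applying $s|_{X_s}$ or $t|_{X_t}$, in alternation. If there are more than $2|D|$ such indices, then $x_i=x_j$ for some $i<j$ of the same parity. In that case $\{x_i,\dots,x_j\}$ lies in $X_s\cap X_t$ and is invariant under $s$ and $t$. Hence $x_i\in C$ and $y\in C$, which proves the claim.

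Choose $m\geq2|D|\cdot4^{2|D|}$ such that $(uv)^m$ fixes $C$ pointwise. Let $\rho\in\{(uv)^{\pm m}\}$ satisfy $\rho D_j=D_{j+2m}$. By the claim, a path in $T\setminus C$ with $r$ vertices meets at most $2|D|r$ of the $D_j$. A path from $I_0$ to $I_m$ meets all of $D_0,\dots,D_{m+1}$. So Lemma~\ref{lem:far} shows that $I_0$ and $I_m$ are independent over $C$. The same holds for $I_m$ and $I_{2m}=\rho I_0$. Put
\[
P=D_1\cup\dots\cup D_m,\qquad P'=D_{m+1}\cup\dots\cup D_{2m}.
\]
The map that is $\rho$ on $I_0$ and the identity on $I_m$ is then an isomorphism from $I_0\cup I_m\leq P$ onto $I_{2m}\cup I_m\leq P'$. The quotient $E=T/\langle\rho\rangle$ is obtained from $P$ and $P'$ by gluing along exactly this map. Thus $E$ is a free amalgam over a closed set. So it is a finite $\Gamma$-graph, and $D\leq P\leq E$.

Since $\langle\rho\rangle$ is normal in $W$, the elements $u$ and $v$ act on $E$. If $u$ fixes the image of $y\in T$, then some $\rho^ku$ fixes $y$. This element is conjugate to $u$ or $v$, so $y=a$ by \eqref{eq:reflection}. The same argument applies to $v$. Hence $u$ and $v$ are $a$-involutions of $E$. It remains to embed $E$ over $D$ onto a closed subset of $M$.
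\end{proof}

The following argument is the usual passage from amalgamation to a comeagre orbit (cf.\ \cite{KR}).

\begin{lemma}\label{lem:comeagre}
The diagonal action of $G_a$ on $\mathcal I^2$ has a comeagre orbit.
\end{lemma}

\begin{proof}
A \emph{system} is a finite $\Gamma$-graph containing $a$, with an ordered pair of $a$-involutions. Call $(s,t)\in\mathcal I^2$ \emph{rich} if it meets the following requirements.
\begin{enumerate}[(i)]
\item Every finite subset of $M$ lies in a closed set invariant under $s$ and $t$.
\item If $a\in A\leq M$ and $B$ is a system with $A\leq B$ whose involutions agree on $A$ with $s$ and $t$ and preserve $A$, then $B$ embeds equivariantly over $A$ onto a closed subset of $M$.
\end{enumerate}
A back-and-forth argument starting from $\{a\}$ shows that any two rich pairs are conjugate under $G_a$.

There are countably many requirements, one for each finite set in (i) and one for each $(A,B)$ in (ii). Each defines an open subset of $\mathcal I^2$. Those in (i) are dense by Lemmas~\ref{lem:closeup} and~\ref{lem:extend}. For (ii), suppose that $(s,t)$ agrees with $B$ on $A$, and let $X\supseteq A$ be finite. Take $E\supseteq X$ as in Lemma~\ref{lem:closeup}. The free amalgam of $E$ and $B$ over $A$ is a system. Embed it over $E$ onto a closed subset of $M$, and extend its involutions by Lemma~\ref{lem:extend}. The resulting pair agrees with $(s,t)$ on $X$ and meets the requirement. So the rich pairs are comeagre.
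\end{proof}

\begin{proposition}\label{prop:centralizer}
There are $s,g_0\in G$ such that $G_a$ is generated by $C_G(s)$ and $g_0$.
\end{proposition}

\begin{proof}
Let $O\subseteq\mathcal I^2$ be the comeagre orbit. By the Kuratowski--Ulam theorem \cite[8.41]{Kechris}, the section $O_s=\{t:(s,t)\in O\}$ is comeagre for comeagre many $s\in\mathcal I$. All these $s$ lie in the projection of $O$, which is a single orbit $\Omega$. So $\Omega$ is comeagre. Fix such an $s$, and put $Z=C_G(s)$. Since $a$ is the only fixed vertex of $s$, we have $Z\leq G_a$, and $O_s$ is a single $Z$-orbit.

By Effros' theorem \cite[Theorem~3.2.4]{Gao}, the orbit map of a non-meagre orbit of a continuous Polish group action is open onto that orbit. So $g\mapsto gsg^{-1}$ is continuous and open from $G_a$ onto $\Omega$. The preimage of $O_s\cap\Omega$ is therefore comeagre in $G_a$. It is a double coset $Zg_0Z$, and a comeagre subset of a Polish group generates it.
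\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuity}]
Let $\varphi:G\to P$ be an abstract isomorphism onto a Polish group, and let $a\in M$. By Proposition~\ref{prop:centralizer}, $\varphi(G_a)$ is generated by the closed subgroup $C_P(\varphi(s))$ and the element $\varphi(g_0)$. So it is analytic and has the Baire property. It has countable index, so it is non-meagre, and hence open by Pettis' theorem \cite[9.9]{Kechris}. As $a$ was arbitrary, $\varphi^{-1}$ is continuous. A continuous isomorphism between Polish groups is a homeomorphism.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to choose the graph. The following is a Frucht-type coding, in which different relations are placed at different heights so that degrees stay finite.

\begin{lemma}\label{lem:graph}
Let $H$ be a second countable totally disconnected locally compact group, and let $U$ be a compact open subgroup. There are a connected locally finite graph $\Gamma$, a vertex $\lambda$, and a topological isomorphism $H\to\Aut(\Gamma)$ that carries $U$ onto the stabilizer of $\lambda$.
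\end{lemma}

\begin{proof}
By van Dantzig's theorem, there is a basis at the identity consisting of compact open subgroups $U=U_0\geq U_1\geq\cdots$. Let $X$ be the disjoint union of the sets $H/U_n$, and let $x_n\in H/U_n$ be the trivial coset. Then $X$ is countable, and $H\to\Sym(X)$ is a topological embedding. List the orbits of $H$ on $X^2$ as $(R_k)_{k\in\mathbb Z}$. Since point stabilizers are compact, each $x$ occurs in only finitely many pairs of any one $R_k$.

We claim that every permutation $\sigma$ of $X$ preserving all the $R_k$ belongs to $H$. The orbit of $(x_{n+1},x_n)$ is preserved, so the cosets $\sigma x_n\in H/U_n$ form a decreasing sequence of compact sets. Let $h$ lie in all of them. Replacing $\sigma$ by $h^{-1}\sigma$, we may assume that $\sigma$ fixes every $x_n$. Given $y\in X$, choose $n$ such that $U_n$ fixes $y$. The pairs $(x_n,y)$ and $(x_n,\sigma y)$ lie in the same orbit, so $\sigma y\in U_ny=\{y\}$. This proves the claim.

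Define a graph $\Gamma_0$ as follows. For each $x\in X$, take a line with consecutive vertices $(x,k)$, $k\in\mathbb Z$. For each $k$ and each $(x,y)\in R_k$, add two vertices $p_{k,x,y}$ and $q_{k,x,y}$, and the three edges
\[
\{(x,k),p_{k,x,y}\},\qquad\{p_{k,x,y},q_{k,x,y}\},\qquad\{q_{k,x,y},(y,k)\}.
\]
Give $(x,k)$, $p_{k,x,y}$ and $q_{k,x,y}$ the labels $(k,0)$, $(k,1)$ and $(k,2)$, respectively. The graph $\Gamma_0$ is connected and locally finite, and all its degrees are at least two. A label-preserving automorphism permutes the lines, so it induces a permutation of $X$. This permutation preserves every $R_k$ and determines the automorphism. By the claim, the label-preserving automorphisms form the group $H$.

Finally, assign distinct positive integers to the labels. Obtain $\Gamma$ by attaching to each vertex of $\Gamma_0$ a pendant path whose length is the integer of its label. Then $\Gamma_0$ is the largest subgraph of $\Gamma$ with all degrees at least two. So the automorphisms of $\Gamma$ correspond to the label-preserving automorphisms of $\Gamma_0$, and $\Aut(\Gamma)\cong H$. The stabilizer of each vertex of $\Gamma$ is the stabilizer of one or two points of $X$, and that of $(x_n,0)$ is $U_n$. Hence the isomorphism is topological, and we may take $\lambda=(x_0,0)$.
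\end{proof}

\begin{theorem}\label{thm:stronger}
Let $H$ be a second countable totally disconnected locally compact group, and let $U$ be a compact open subgroup. There is an oligomorphic group $G\leq\Sym(\omega)$ such that:
\begin{enumerate}[(1)]
\item $G$ is primitive and topologically simple;
\item every abstract automorphism of $G$ is a homeomorphism;
\item there is a topological decomposition $\Aut(G)=\Inn(G)\rtimes H$;
\item the automorphisms induced by the normalizer of $G$ in $\Sym(\omega)$ are exactly those in $\Inn(G)\rtimes U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\Gamma$ and $\lambda$ from Lemma~\ref{lem:graph}, and let $G=G(\Gamma)$ act on $S=c^{-1}(\lambda)$, which we identify with $\omega$. By Proposition~\ref{prop:faithful} and Theorem~\ref{thm:oligo}, this is a closed oligomorphic group satisfying (1). Items (2) and (3) are Theorems~\ref{thm:continuity} and~\ref{thm:decomp}.

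For (4), identify $\Aut(G)$ with $\widetilde G$. If $\bar\theta$ fixes $\lambda$, then $\theta$ restricts to a permutation of $S$ that induces the same automorphism of $G$. Conversely, an automorphism induced by a permutation of $S$ permutes the subgroups $G_a$ with $a\in S$. The corresponding $\theta$ then preserves $S$, so $\bar\theta$ fixes $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Fact~\ref{fact:NP}. For sufficiency, let $H$ be totally disconnected, locally compact and second countable. It has a compact open subgroup, so Theorem~\ref{thm:stronger} applies. By item (3) of that theorem, the projection $\Aut(G)\to H$ is continuous and open, with kernel $\Inn(G)$. It therefore induces a topological isomorphism $\Out(G)\to H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:countable}]
Apply Theorem~\ref{thm:stronger} to a countable discrete group $H$. By item (2), the abstract and topological outer automorphism groups coincide. For $H=\mathbb Z$, the group $\Aut(G)$ has an open normal subgroup of infinite index. So it is not Roelcke precompact, and hence not topologically isomorphic to an oligomorphic group.
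\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not depend on Section~\ref{sec:continuity}, which is needed only for the statements about abstract automorphisms. Item (4) of Theorem~\ref{thm:stronger} shows that the two restrictions in Fact~\ref{fact:NP} are also jointly sharp: $\Out(G)$ and the image of $N_G$ in it can be any second countable totally disconnected locally compact group and any compact open subgroup. We do not know whether $\Out(G)$ can be non-compact when $G$ is the automorphism group of a structure homogeneous in a finite relational language.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ} G. Ahlbrandt and M. Ziegler, \emph{Quasi finitely axiomatizable totally categorical theories}, Ann. Pure Appl. Logic \textbf{30} (1986), 63--82.

\bibitem{BM} S. Barbina and D. Macpherson, \emph{Reconstruction of homogeneous relational structures}, J. Symb. Log. \textbf{72} (2007), 792--802.

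\bibitem{CT} P. J. Cameron and S. Tarzi, \emph{On the automorphism group of the $m$-coloured random graph}, preprint.

\bibitem{Conant} G. Conant, \emph{An axiomatic approach to free amalgamation}, J. Symb. Log. \textbf{82} (2017), 648--671.

\bibitem{Davis} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem{Evans} D. M. Evans, \emph{$\aleph_0$-categorical structures with a predimension}, Ann. Pure Appl. Logic \textbf{116} (2002), 157--186.

\bibitem{Gao} S. Gao, \emph{Invariant Descriptive Set Theory}, CRC Press, 2009.

\bibitem{Hru} E. Hrushovski, \emph{A stable $\aleph_0$-categorical pseudoplane}, unpublished notes, 1988.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KR} A. S. Kechris and C. Rosendal, \emph{Turbulence, amalgamation, and generic automorphisms of homogeneous structures}, Proc. Lond. Math. Soc. \textbf{94} (2007), 302--350.

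\bibitem{NP} A. Nies and G. Paolini, \emph{Oligomorphic groups, their automorphism groups, and the complexity of their isomorphism}, arXiv:2410.02248.

\bibitem{PR} G. Paolini and J.-L. Rabideau, \emph{Realizing non-Archimedean Polish groups as outer automorphism groups}, arXiv:2605.24772.

\bibitem{PS} G. Paolini and S. Shelah, \emph{Reconstructing structures with the strong small index property up to bi-definability}, Fund. Math. \textbf{247} (2019), 25--35.

\bibitem{Rubin} M. Rubin, \emph{On the reconstruction of $\aleph_0$-categorical structures from their automorphism groups}, Proc. Lond. Math. Soc. \textbf{69} (1994), 225--249.

\end{thebibliography}

\end{document}
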